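\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\M}{\mathbb{M}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\VL}{\mathbf{V}=\mathbf{L}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\cf}{cf}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}

\title{Indivisible ultrametric spaces of arbitrary cardinality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Delhomm\'e, Laflamme, Pouzet and Sauer, an infinite strictly increasing sequence of balls is the only obstruction to embedding a countable ultrametric space into an indivisible one. We extend this theorem to spaces of any cardinality which have a minimal spanning tree, and we prove in ZFC that it fails for a space of size $\aleph_1$. If $\VL$, the spanning tree is also necessary for all spaces whose set of distances has countable closure, and for all separable spaces. This necessity cannot be proved in ZFC.
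\end{abstract}

\maketitle

\section*{Introduction}

A metric space is \emph{indivisible} when, however its points are coloured with two colours, it contains a monochromatic isometric copy of itself. Delhomm\'e, Laflamme, Pouzet and Sauer \cite{DLPS1} showed that an indivisible ultrametric space has no infinite strictly increasing sequence of balls; we call spaces without such a sequence \emph{well-founded}. They, and independently Nguyen Van Th\'e \cite{NVT}, determined which countable homogeneous ultrametric spaces are indivisible. In \cite[Theorem 7]{DLPS2} they obtained a converse: every countable well-founded ultrametric space has a countable indivisible ultrametric extension, which can be chosen spec-endogeneous and with the same distances. Later work on indivisible metric spaces has mostly concerned countable homogeneous ones, see for instance \cite{Sauer}. For uncountable spaces, the closest results we know deal with other partition relations. Continuing work of Bernstein and of Bregman, \v Sapirovskij and \v Sostak \cite{BSS}, Weiss \cite{Weiss} proved, under a hypothesis which holds if $\VL$, that every Hausdorff space splits into two parts containing no Cantor set. Shelah and Verner \cite{SV} found, for countably many colours, monochromatic scaled copies of bounded countable metric spaces and monochromatic isometric copies of finite rational ultrametric spaces.

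In this paper we study how far countability can be removed from the theorem of \cite{DLPS2}. Call an ultrametric space \emph{arboreal} if it has a minimal spanning tree (Definition \ref{def:arb}). Every countable space is arboreal, and so is every $\sigma$-discrete subspace of a generalized Baire space $\kappa^\omega$. We prove that the theorem of \cite{DLPS2}, with all its additional conclusions, holds for arboreal spaces of every cardinality (Theorem \ref{thm:ext}). The unrestricted statement is false at the first possible cardinal: there is a well-founded space of size $\aleph_1$, with rational distances, which embeds into no indivisible ultrametric space of any size (Theorem \ref{thm:counter}). Both results are theorems of ZFC.

We then ask whether the spanning tree is necessary. If $\VL$, every indivisible ultrametric space is $\sigma$-discrete. It follows that a space whose set of distances has countable closure has an indivisible ultrametric extension if and only if it is well-founded and arboreal (Theorem \ref{thm:L}, where the hypothesis on distances is weaker), and that a separable space has one if and only if it is well-founded and countable (Corollary \ref{cor:sep}). These characterizations are independent of ZFC, because the Baire space may have an uncountable indivisible subspace (Theorem \ref{thm:forcing}). For nonseparable spaces with no restriction on distances we obtain a sufficient condition and, if $\VL$, a necessary one, but no exact criterion.

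Section 1 introduces arboreal spaces. Section 2 contains the extension theorem and Section 3 the counterexample. Sections 4 and 5 give the two halves of the independence result. Standard facts on stationary sets, elementary submodels and forcing are used as in \cite{Jech}.

\section{Ultrametric spaces, records and spanning trees}

\subsection{Balls and spectra}
Let $\M:=(M,d)$ be a nonempty ultrametric space. Subsets carry the induced distance, and embeddings and copies are isometric. As in \cite{DLPS2}, $B(x,r)$ and $B'(x,r)$ are the open and closed balls of centre $x$ and radius $r$; singletons are closed balls. Every point of a ball is a centre of it, two balls which meet are comparable, and the distance is constant between two disjoint balls. We set $\Spec(\M,x):=\{d(x,y):y\in M\}$. The \emph{spectrum} $\Spec(\M)$ is the union of these sets.

The space $\M$ is well-founded if and only if every $\Spec(\M,x)$ is dually well-ordered. Indeed, if $(r_n)$ is strictly increasing in $\Spec(\M,x)$, so are the balls $B'(x,r_n)$. Conversely, if $(B_n)$ is a strictly increasing sequence of balls, $x\in B_0$ and $y_n\in B_{n+1}\setminus B_n$, then $d(x,y_n)$ is strictly increasing. In particular, subspaces of well-founded spaces are well-founded.

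In a well-founded space, the whole space is a ball, and every ball $B$ containing $x$ equals $B'(x,r)$, where $r\in\Spec(\M,x)$ is its diameter. If $r>0$, the open balls of radius $r$ contained in $B$ are its \emph{sons}. They partition $B$, and points in distinct sons are at distance $r$.

\begin{theorem}[\cite{DLPS1}]\label{thm:nec}
Every indivisible ultrametric space is well-founded.
\end{theorem}

\begin{proof}
We recall the argument, which is valid in every cardinality. Suppose that $r_n:=d(x,y_n)$ increases strictly to $r\le\infty$. Select one point in each open ball of radius $r$, and let $c(z)$ be the point selected in $B(z,r)$. Colour $z$ red if $d(z,c(z))=r_n$ for some even $n$, and blue otherwise. If $f$ embeds the space into itself, then $c(f(y_n))=c(f(x))$, and this point is at distance $r_n$ from $f(y_n)$ for all large $n$. So the image of $f$ receives both colours.
\end{proof}

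\subsection{Records}
Let $<$ be a well-ordering of $M$. A point $a$ is a \emph{record} of $x$ if $d(a,x)<d(b,x)$ for all $b<a$, that is, if $a$ is the first point of $B'(x,d(a,x))$. The first point of any ball containing $x$ is a record of $x$. The distances from $x$ to its successive records decrease strictly, so there are countably many records, and the last one is $x$.

\begin{fact}\label{fact:rec}
If $x,y$ belong to a ball $B$, they have the same records outside $B$.
\end{fact}

Indeed, $B'(x,d(a,x))=B'(y,d(a,y))$ for $a\notin B$.

\subsection{Arboreal spaces}

\begin{definition}\label{def:arb}
The space $\M$ is \emph{arboreal} if there is a tree (a connected graph without cycles) with vertex set $M$ such that, for $x\ne y$, the distance $d(x,y)$ is the maximum of $d(u,v)$ over the edges $\{u,v\}$ of the path from $x$ to $y$. Such a tree is a \emph{minimal spanning tree} of $\M$.
\end{definition}

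For finite spaces this representation is classical \cite{GR}. Infinite spaces generated by trees with labelled vertices are studied in \cite{DK}.

\begin{proposition}\label{prop:arb}
For an ultrametric space $\M$, each of the following properties implies the others:
\begin{enumerate}[{(i)}]
\item $\M$ is arboreal.
\item In some well-ordering of $M$, every point but the first has a nearest predecessor.
\item In some well-ordering of $M$, every point has finitely many records.
\end{enumerate}
\end{proposition}

\begin{proof}
(i)$\Rightarrow$(ii). Root the tree, and well-order $M$ so that the depth is nondecreasing. The path from $x$ to any predecessor starts with the edge from $x$ to its parent. So the parent is a nearest predecessor.

(ii)$\Rightarrow$(i). Join every point $x$ but the first to a nearest predecessor $p$. This gives a tree in which initial segments are connected. For $y<x$ we have $d(x,p)\le d(x,y)$, whence $d(x,y)=\max\{d(x,p),d(p,y)\}$. Conclude by induction on $x$.

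(ii)$\Rightarrow$(iii). Let $p$ be the first of the nearest predecessors of $x$. The records of $x$ in $B'(x,d(p,x))$ are $p$ and $x$, and the others are records of $p$ by Fact \ref{fact:rec}. Conclude by induction on $x$.

(iii)$\Rightarrow$(ii). If $b<x$, the first point of $B'(x,d(b,x))$ is a record of $x$ other than $x$. Hence the last record before $x$ is a nearest predecessor.
\end{proof}

An ordering of type at most $\omega$ satisfies (ii), so countable spaces are arboreal.

\subsection{Quotients and $\sigma$-discreteness}
A metric space is \emph{$\sigma$-discrete} if it is a countable union of uniformly discrete sets, that is, of sets in which the nonzero distances are bounded away from $0$. For $r\ge0$, let $\M/r$ be the ultrametric space of closed balls of radius $r$, in which distinct balls $B'(x,r)$, $B'(y,r)$ are at distance $d(x,y)-r$. Thus $\M/0$ is a copy of $\M$. Let $\Lim(\M)$ be the set of limits of strictly decreasing sequences contained in some $\Spec(\M,x)$. It is contained in the closure of $\Spec(\M)$.

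\begin{proposition}\label{prop:sigma}
If $\M$ is arboreal, then $\M/r$ is $\sigma$-discrete for every $r\ge0$. The converse holds if $\Lim(\M)$ is countable.
\end{proposition}

\begin{proof}
Well-order $M$ as in Proposition \ref{prop:arb}(ii). If $a$ is the first point of $B'(a,r)$, it is also the first point of $B'(a,r+1/k)$ for some $k\ge1$. The balls $B'(a,r)$ for which a given $k$ works are at mutual distance greater than $1/k$ in $\M/r$.

Conversely, for $r\in\Lim(\M)$ write $\M/r=\bigcup_n E_{r,n}$, where the nonzero distances in $E_{r,n}$ exceed some $\varepsilon_{r,n}>0$. For $y\in M$, at most one member of $E_{r,n}$ is within distance $\varepsilon_{r,n}$ of $B'(y,r)$. Let $g_{r,n}(y)$ be a point of this member if it exists, and $y$ otherwise.

If $A\neq\emptyset$ is closed under all the $g_{r,n}$, every $x\in M$ has a nearest point in $A$. Otherwise $r:=d(x,A)$ belongs to $\Lim(\M)$. Choose $n$ with $B'(x,r)\in E_{r,n}$ and $y\in A$ with $d(x,y)\le r+\varepsilon_{r,n}$. Then $g_{r,n}(y)\in A\cap B'(x,r)$, a contradiction.

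The maps $g_{r,n}$ are unary and countably many. So $M$ is the union of a continuous increasing chain of sets $A_\xi$ closed under them, with $A_0=\emptyset$ and $A_{\xi+1}\setminus A_\xi$ countable. List these differences in turn, each in type at most $\omega$. The set of predecessors of a point is the union of some $A_\xi$ and a finite set, so Proposition \ref{prop:arb}(ii) holds.
\end{proof}

\section{Indivisible extensions of arboreal spaces}

We use two notions from \cite{DLPS2}. A space $\X$ is \emph{hereditarily indivisible} if it and all its balls are indivisible. It is \emph{spec-endogeneous} if every embedding $f$ of a finite subset of $\X$ into $\X$ such that $\Spec(\X,a)\subseteq\Spec(\X,f(a))$ for all $a\in\dom f$ extends to an embedding of $\X$ into itself.

\begin{theorem}\label{thm:ext}
An arboreal ultrametric space $\M$, of any cardinality, embeds into an indivisible ultrametric space if and only if it is well-founded. In that case it embeds into an arboreal, spec-endogeneous and hereditarily indivisible ultrametric space with the same spectrum and of size at most $|M|+\aleph_0$.
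\end{theorem}

Necessity is given by Theorem \ref{thm:nec}. For the rest of the section $\M$ is arboreal and well-founded, and has at least two points. The space built below is a variant of the path extension of \cite{DLPS2} which needs no monoid structure.

\subsection{The word extension}
Well-order $M$ as in Proposition \ref{prop:arb}(iii), with first point $o$. Let $\kappa:=|M|+\aleph_0$ and $W_x:=\Spec(\M,x)\setminus\{0\}$. Let $\W$ be the family of nonempty finite unions of sets $W_x$. Its members are dually well-ordered. A \emph{letter} is a pair $\ell=(W,\xi)\in\W\times\kappa$, and we write $W_\ell:=W$. There are $\kappa$ letters.

Let $u$ be a map from a finite set of positive reals to the letters. Denote by $u_{>r}$ and $u_{\ge r}$ its restrictions to $(r,\infty)$ and $[r,\infty)$, and set
\[
W(u):=W_o\cup\bigcup_{r\in\dom u}W_{u(r)}\in\W .
\]

\begin{definition}
The map $u$ is a \emph{word} if $r\in W(u_{>r})$ for every $r\in\dom u$. The \emph{word extension} $\X:=(X,d)$ is the set of words, where the distance between two distinct words is the largest real at which they differ (in value, or because only one is defined).
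\end{definition}

This is an ultrametric space of size $\kappa$, and
\begin{equation}\label{eq:spec}
\Spec(\X,u)\setminus\{0\}=\{r: r\in W(u_{>r})\}\subseteq W(u).
\end{equation}
Indeed, if $d(u,v)=r>0$, then $u_{>r}=v_{>r}$ and $r\in\dom u\cup\dom v$. Conversely, if $r\in W(u_{>r})$, then $u_{>r}\cup\{(r,\ell)\}$ is a word for every letter $\ell$. By \eqref{eq:spec}, $\X$ is well-founded and $\Spec(\X)\subseteq\Spec(\M)$. It is also arboreal: if the words are well-ordered so that $|\dom u|$ is nondecreasing, deleting the least element of $\dom u$ gives a nearest predecessor of $u$.

\begin{lemma}\label{lem:emb}
$\M$ embeds into $\X$.
\end{lemma}

\begin{proof}
Fix an injection $\iota:M\to\kappa$ and put $\ell_a:=(W_a,\iota(a))$. Let $o=x_0<\dots<x_n=x$ be the records of $x$, and let $\varphi(x)$ map $r_i:=d(x_{i-1},x)$ to $\ell_{x_i}$ for $1\le i\le n$. Since $r_i=d(x_{i-1},x_i)\in W_{x_{i-1}}$, this is a word.

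Let $r>0$ and let $a$ be the first point of $B(x,r)$. Then $\varphi(x)$ is undefined at $r$ if $a$ is the first point of $B'(x,r)$, and has value $\ell_a$ otherwise. Hence, if $d(x,y)=r$, the words $\varphi(x)$ and $\varphi(y)$ agree above $r$ and differ at $r$.
\end{proof}

\subsection{Rich families of sons}
Let $B$ be a ball of $\X$ of diameter $r>0$, and let $u$ be the common value of $x_{>r}$ for $x\in B$. The sons of $B$ are the sets $S=\{x\in X:x_{\ge r}=v\}$, where $v=u$ or $v=u\cup\{(r,\ell)\}$ for some letter $\ell$. We call $W(v)$ the \emph{type} of $S$.

\begin{fact}\label{fact:type}
Let $S,S'$ be sons, of types $W,W'$, of two balls of diameter $r$. Then $W\cap(0,r)\subseteq\Spec(\X,x)$ for all $x\in S$. If $W\subseteq W'$, then $S$ embeds into $S'$.
\end{fact}

The first assertion follows from \eqref{eq:spec}. For the second, replace the part $x_{\geq r}$ of each $x\in S$ by the word which defines $S'$.

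A family $\mathcal S$ of sons of $B$ is \emph{rich} if, for every $W\in\W$, it has $\kappa$ members whose type contains $W$. The family of all sons is rich. Since $\W$ is closed under finite unions, whenever a rich family is split in two, one part is rich. A recursion of length at most $\kappa$ gives:

\begin{fact}\label{fact:rich}
If $\mathcal S$ is rich and $(W^i)_{i\in I}$ is a family of at most $\kappa$ members of $\W$, there are distinct $S_i\in\mathcal S$ such that the type of $S_i$ contains $W^i$. Hence the sons of any ball of diameter $r$ embed into distinct members of $\mathcal S$, and this ball embeds into $\bigcup\mathcal S$.
\end{fact}

\subsection{Indivisibility and endogeneity of the word extension}
The use of maximal red balls in the next proof comes from the proof of \cite[Theorem 6]{DLPS2}.

\begin{lemma}\label{lem:ind}
$\X$ is hereditarily indivisible.
\end{lemma}

\begin{proof}
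Let $B_0$ be a ball of diameter $r_0>0$, coloured red and blue. Call a ball contained in $B_0$ \emph{red} if it embeds into the set of its red points. The union $R$ of the red balls contains all red points. By well-foundedness, $R$ is the disjoint union of the maximal red balls. Gluing embeddings of these balls into their red points gives an embedding $e$ of $R$ into the red points, which maps each maximal red ball into itself. If $R=B_0$ we are done. Otherwise we shall embed $B_0$ into the blue set $B_0\setminus R$.

\begin{claim}\label{cl:rich}
If $B\subseteq B_0$ is a ball of positive diameter and $B\not\subseteq R$, the sons of $B$ not contained in $R$ form a rich family.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:rich}]
A red ball which meets $B$ is contained in $B$, so $e$ maps $B\cap R$ into the red points of $B$. As $B$ is not red, it does not embed into $B\cap R$. By Fact \ref{fact:rich} the sons contained in $R$ do not form a rich family, so the others do.
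\end{proof}

Let $u_0\in B_0$ be the common value of $x_{>r_0}$ for $x\in B_0$. For $x\in B_0$, let $E(x)$ be the set of $r\in W(x)$ which are at most $r_0$ and smaller than every element of $\dom x$. Each point of $B_0\setminus\{u_0\}$ is uniquely of the form $x\cup\{(r,\ell)\}$ with $x\in B_0$ and $r\in E(x)$. By recursion on $|\dom x|$ we define $g(x)\in B_0\setminus R$ such that $E(x)\subseteq\Spec(\X,g(x))$.

By \eqref{eq:spec}, any point of $B_0\setminus R$ can serve as $g(u_0)$. Suppose that $g(x)$ is defined, and let $r\in E(x)$. The ball $B'(g(x),r)$ has diameter $r$ and is not contained in $R$. By Claim \ref{cl:rich} and Fact \ref{fact:rich}, it has distinct sons $S_\ell$, indexed by the letters, such that $g(x)\notin S_\ell$, $S_\ell\not\subseteq R$, and the type of $S_\ell$ contains $W(x)\cup W_\ell$. Choose $g(x\cup\{(r,\ell)\})\in S_\ell\setminus R$. Fact \ref{fact:type} gives the condition on its spectrum.

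Let $x,y\in B_0$ be at distance $r>0$. The points $g(x_{\ge r})$ and $g(y_{\ge r})$ lie in distinct sons of $B'(g(x_{>r}),r)$. The point $g(x)$ is reached from $g(x_{\ge r})$ by finitely many steps of length less than $r$, and likewise for $y$. So $d(g(x),g(y))=r$.
\end{proof}

\begin{lemma}\label{lem:endo}
$\X$ is spec-endogeneous.
\end{lemma}

\begin{proof}
Let $f$ be as in the definition, with finite domain $A\ne\emptyset$. The balls $S_x:=B(x,d(x,A))$, for $x\notin A$, partition $X\setminus A$. They are exactly the sons disjoint from $A$ of the balls which meet $A$. If $B$ has diameter $r>0$ and contains $a\in A$, then $B^*:=B'(f(a),r)$ has diameter $r$ and does not depend on $a$. The map $B\mapsto B^*$ is injective. Extend $f$ by embedding, for each such $B$, its sons disjoint from $A$ into distinct sons of $B^*$ disjoint from $f(A)$ (Fact \ref{fact:rich}).

The extension preserves distances inside each $S_x$, and distances to points of $A$. If $S_x\ne S_y$ and $d(y,A)\le d(x,A)$, then $d(x,y)=d(x,a)$ for any $a\in A$ nearest to $y$. The same formula holds for the images, with $f(A)$ in place of $A$. So all distances are preserved.
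\end{proof}

Lemmas \ref{lem:emb}, \ref{lem:ind} and \ref{lem:endo} prove Theorem \ref{thm:ext}.

\section{A well-founded space with no indivisible extension}

\begin{theorem}\label{thm:counter}
There is a well-founded ultrametric space $\M$ of size $\aleph_1$, with rational distances, with the following property: every ultrametric space can be coloured with $\aleph_1$ colours so that each copy of $\M$ in it receives all the colours. In particular, $\M$ embeds into no indivisible ultrametric space.
\end{theorem}

The space combines Aronszajn's tree with the idea behind Stone's non-$\sigma$-discrete space \cite{Stone}, which is to add one limit point at each countable limit ordinal.

\subsection{The space}
We consider strictly decreasing sequences $t$ of rationals in $(0,1)$, of countable ordinal length. Let $v(t)$ be the infimum of the terms of $t$, with $v(\emptyset):=1$. We build a set $T=\bigcup_{\alpha<\omega_1}T_\alpha$ closed under initial segments, where $T_\alpha$ is a countable set of sequences of length $\alpha$, such that $v$ takes positive rational values on $T$ and:

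\smallskip
$(*)$ if $t\in T_\alpha$, $\beta>\alpha$ and $q\in(0,v(t))$ is rational, then $t$ has an extension $u\in T_\beta$ with $v(u)=q$.
\smallskip

Let $T_0:=\{\emptyset\}$, and let $T_{\alpha+1}$ consist of all $t^\frown q$ with $t\in T_\alpha$ and $q\in(0,v(t))$ rational. Let $\delta$ be a limit ordinal, let $t$ belong to an earlier level, and let $q\in[0,v(t))$ be rational. Apply $(*)$ repeatedly, with levels increasing to $\delta$ and rationals decreasing to $q$. This gives an extension $u$ of $t$ of length $\delta$, with $v(u)=q$, whose proper initial segments lie in $T$. Put in $T_\delta$ one such $u$ for each pair $(t,q)$ with $q>0$. Also choose one such sequence $x_\delta$ for $q=0$; it is not put in $T$. Since $v$ is strictly decreasing along $T$, all chains of $T$ are countable.

Let $M$ be the set of all $x_\delta$. Of two distinct points $x,y\in M$, neither is an initial segment of the other. We set $d(x,y):=v(t)$, where $t\in T$ is their longest common initial segment. This is an ultrametric. The set $\Spec(\M,x_\delta)$ is contained in the dually well-ordered set $\{v(x_\delta{\restriction}\alpha):\alpha\le\delta\}$, so $\M$ is well-founded.

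\subsection{The colouring}
Let $\X$ be any ultrametric space. Well-order it, and let $\rho(z)<\omega_1$ be the order type of the set of records of $z$ other than $z$.

\begin{lemma}\label{lem:club}
If $f$ embeds $\M$ into $\X$, then $\rho(f(x_\delta))=\delta$ for all $\delta$ in a club (closed unbounded) subset of $\omega_1$.
\end{lemma}

\begin{proof}
Let $T'$ be the set of $t\in T$ which have an extension $x\in M$. For such $t$ and $x$, let $B_t:=B'(f(x),v(t))$, let $a_t$ be the first point of $B_t$, and let $\rho_t$ be the order type of the set of records of $f(x)$ outside $B_t$. These do not depend on $x$ (Fact \ref{fact:rec}). If $t,u$ are incomparable, $B_t$ and $B_u$ are disjoint. So for each $a$ the set $\{t\in T':a_t=a\}$ is a chain, and is therefore countable.

As the levels of $T$ are countable, there is a club $C$ of limit ordinals $\delta$ such that, for every $t\in T'$ of length less than $\delta$:
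\begin{enumerate}[{(a)}]
\item $\rho_t<\delta$;
\item every $u\in T'$ with $a_u=a_t$ has length less than $\delta$.
\end{enumerate}
The $\delta\in C$ with $\otp(C\cap\delta)=\delta$ form a club. Fix such a $\delta$ and let $z:=f(x_\delta)$.

The balls $B_{x_\delta\restriction\alpha}$, $\alpha<\delta$, decrease, and their radii tend to $0$. The records of $z$ outside one of them form an initial segment of the set of records. Hence $\rho(z)=\sup_{\alpha<\delta}\rho_{x_\delta\restriction\alpha}\le\delta$, by (a). On the other hand, the points $a_{x_\delta\restriction\gamma}$, for $\gamma\in C\cap\delta$, are records of $z$. They are distinct by (b), so they increase strictly with $\gamma$. As there is no last one, none of them is $z$. Thus $\rho(z)\ge\otp(C\cap\delta)=\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Partition $\omega_1$ into stationary sets $S_i$, $i<\omega_1$, and give $z$ the colour $i$ if $\rho(z)\in S_i$. By Lemma \ref{lem:club}, every copy of $\M$ receives every colour. If $\M$ embeds into $\X$, then neither the class of colour $0$ nor its complement contains a copy of $\X$.
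\end{proof}

\section{Indivisible ultrametric spaces in the constructible universe}

\begin{theorem}\label{thm:L}
Assume $\VL$. If an ultrametric space $\M$ embeds into an indivisible ultrametric space, then $\M/r$ is $\sigma$-discrete for every $r\ge0$. Consequently, when $\Lim(\M)$ is countable, the following are equivalent:
\begin{enumerate}[{(i)}]
\item $\M$ embeds into an indivisible ultrametric space.
\item $\M$ is well-founded and every $\M/r$ is $\sigma$-discrete.
\item $\M$ is well-founded and arboreal.
\end{enumerate}
\end{theorem}

We assume $\VL$ throughout this section, but use only GCH and two principles of Jensen \cite{Jensen} (see also \cite{FK} for the second).

\begin{enumerate}[{(S1)}]
\item For each singular cardinal $\nu$, there are clubs $C_\xi\subseteq\xi$ of order type less than $\nu$, for the limit ordinals $\xi<\nu^+$, such that $C_\eta=C_\xi\cap\eta$ whenever $\eta<\xi$ is a limit point of $C_\xi$.
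\item There are clubs $C_\alpha\subseteq\alpha$ of order type less than $\alpha$, for all singular limit ordinals $\alpha$, such that each limit point $\beta<\alpha$ of $C_\alpha$ is singular and satisfies $C_\beta=C_\alpha\cap\beta$.
\end{enumerate}

Let $\X=(X,d)$ be an indivisible ultrametric space. We write $\overline A$ for the closure of $A\subseteq X$. Fix an enumeration of each $A\subseteq X$ in type $|A|$, and let $A[\alpha]$ be the set of points of $A$ of index less than $\alpha$.

\subsection{The size of closures}
The next proof belongs to the line of Bernstein-type arguments of \cite{BSS,Weiss}. The sets $J_{\xi,n}$ are a form of the Jensen matrices discussed in \cite{FM}. Recall that the density of a metric space does not increase on passing to a subspace.

\begin{lemma}\label{lem:thin}
$|\overline A|=|A|$ for every $A\subseteq X$.
\end{lemma}

\begin{proof}
Otherwise there are an infinite cardinal $\mu$ and a subspace $Z$ of size $\mu^+$ and density at most $\mu$. We colour $X$ with two colours so that no copy of $Z$ is monochromatic, which contradicts indivisibility.

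\begin{claim}\label{cl:cover}
For each $A\subseteq X$ with $|A|>\mu$, there is a well-ordered family of subsets of $X$, each of size less than $|A|$, whose closures cover $\overline A$ and which has the following property. If $J(A,z)$ denotes the first member whose closure contains $z$, then $J(A,\cdot)$ takes at most $\mu$ values on any $Q\subseteq\overline A$ of density at most $\mu$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:cover}]
Let $\nu:=|A|$. If $\cf\nu>\omega$, take the family $(A[\alpha])_{\alpha<\nu}$. Suppose that points $z_i\in Q$, $i<\mu^+$, have strictly increasing first indices $\alpha_i$. They have a dense subset of size at most $\mu$, which lies in some $\overline{A[\alpha_j]}$. Then all the $z_i$ lie in this closed set, a contradiction.

Suppose $\cf\nu=\omega$, so that $\mu^+<\nu$. Choose infinite successor cardinals $\nu_n$ increasing to $\nu$, and clubs as in (S1). By GCH we can write $\overline A=\{a_\xi:\xi<\nu^+\}$, allowing repetitions. Put $J_{0,n}:=\emptyset$ and $J_{\xi+1,n}:=\overline{J_{\xi,n}}\cup\{a_\xi\}$. For limit $\xi$ put
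\[
J_{\xi,n}:=\bigcup_{\eta\in C_\xi}J_{\eta,n}\ \text{ if }|C_\xi|\le\nu_n,\qquad J_{\xi,n}:=\emptyset\ \text{ otherwise}.
\]
Since $\nu_n^{\aleph_0}=\nu_n$, induction shows that $|J_{\xi,n}|\le\nu_n$. It also shows that $J_{\xi,n}$ increases with $n$, and hence that $\bigcup_nJ_{\xi,n}$ increases with $\xi$. Order the pairs $(\xi,n)$ lexicographically.

Suppose that points $z_i\in Q$, $i<\mu^+$, have first indices $(\xi_i,n_i)$ with $\xi_i$ strictly increasing. Then $\gamma:=\sup_i\xi_i<\nu^+$ has cofinality $\mu^+$, and $z_i\in J_{\xi_i+1,n_i}\subseteq\bigcup_mJ_{\gamma,m}$. So some $J_{\gamma,m}$ contains $\mu^+$ of the $z_i$. These points have a dense subset of size at most $\mu$. For some limit point $\eta<\gamma$ of $C_\gamma$, this subset lies in $\bigcup_{\zeta\in C_\gamma\cap\eta}J_{\zeta,m}=J_{\eta,m}$. Thus $\xi_i\le\eta$ for $\mu^+$ values of $i$, a contradiction.
\end{proof}

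For $z\in X$, put $A_0:=X$, and $A_{k+1}:=J(A_k,z)$ as long as $|A_k|>\mu$. The cardinalities decrease, so we obtain a finite sequence $\sigma(z)$. Each fibre of $\sigma$ lies in the closure of a set of size at most $\mu$, so has size at most $\mu^+$.

Call a subset of $Z$ \emph{simple} if it has the form $F\setminus\bigcup_{i<\mu}F_i$, with $F$ and the $F_i$ closed in $Z$. There are at most $2^\mu=\mu^+$ simple sets, and they are closed under finite intersections. An embedding is determined by its values on a dense set. Hence each fibre of $\sigma$ contains at most $(\mu^+)^\mu=\mu^+$ copies of simple sets of size $\mu^+$. Go through these copies in a recursion of length at most $\mu^+$, choosing in each two points not yet coloured, and make one red and the other blue. Colour the remaining points arbitrarily.

Let $f$ embed $Z$ into $\X$. Apply Claim \ref{cl:cover} to the sets $Q=f(Z)\cap\overline A$. It shows that $\sigma\circ f$ takes at most $\mu$ values. It also shows that each set
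$\{x\in Z: f(x)\in\overline A,\ J(A,f(x))=J\}$
is simple, since it is obtained from $f^{-1}(\overline A\cap\overline J)$ by removing $f^{-1}(\overline{J'})$ for the earlier values $J'$ taken on $Q$. So the fibres of $\sigma\circ f$ are simple. One of them has size $\mu^+$, and its image receives both colours.
\end{proof}

\subsection{A rank for limit points}
The following rank plays the part which the number of records played in Section 3.

\begin{lemma}\label{lem:rank}
Let $\kappa\le|X|$ be regular and uncountable. There is a map $\rho:X\to\kappa$ with the following property. For every injective sequence $(y_\beta)_{\beta<\kappa}$ in $X$ there is a club of $\delta<\kappa$ such that $\rho(y_\beta)=\delta$ whenever $\beta\ge\delta$ and $y_\beta\in\overline{\{y_\alpha:\alpha<\delta\}}$.
\end{lemma}

\begin{proof}
A \emph{short sequence} is a sequence $s=(s(\beta))_{\beta\le h}$, whose \emph{height} $h$ is less than $\kappa$. We agree that $s(\beta):=s(h)$ for $\beta>h$.

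Take clubs as in (S2), and define sets $D_\alpha\subseteq\alpha$ for certain $\alpha\le|X|$. If $\alpha\le\kappa$, put $D_\alpha:=\alpha$. If $\alpha>\kappa$ is a singular limit ordinal and $D_{\otp C_\alpha}$ is defined, let $D_\alpha$ be its image under the increasing enumeration of $C_\alpha$. By induction, if $\cf\gamma=\kappa$, then $D_\gamma$ is defined and is a club of $\gamma$ of order type $\kappa$. Let $c_\alpha$ be the increasing enumeration of $D_\alpha\cup\{\alpha\}$ if $D_\alpha$ is defined and has size less than $\kappa$, and the one-term sequence $(\alpha)$ otherwise. It is a short sequence with last term $\alpha$.

Fix $z\in X$. We construct successively short increasing sequences of subsets of $X$, each having $z$ in its last term, starting with $(X)$. Let $\mathbf A=(A_\beta)_{\beta\le h}$ be the current one. If $|A_h|<\kappa$, stop and set $\rho(z):=h$. Otherwise let $\alpha$ be least such that
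\begin{equation}\label{eq:alpha}
z\in\overline{\textstyle\bigcup_{\beta\le h}A_\beta[\alpha]}.
\end{equation}
Since $z\in A_h$, we have $\alpha<|A_h|$. The height of the next sequence $\mathbf A'$ is the larger of the heights of $\mathbf A$ and $c_\alpha$, and its terms are
\begin{equation}\label{eq:next}
A'_\beta:=\overline{\textstyle\bigcup_{\beta'\le\beta}A_{\beta'}[c_\alpha(\beta)]}.
\end{equation}
Its last term is the set in \eqref{eq:alpha}, which has size less than $|A_h|$ by Lemma \ref{lem:thin}. So the construction stops after finitely many steps.

Now let $(y_\beta)_{\beta<\kappa}$ be given, with range $Y$, and let $\theta$ be a large regular cardinal. Consider $N\prec H(\theta)$ such that $|N|<\kappa$, $\delta:=N\cap\kappa$ is an ordinal, and $N$ contains $\X$, $\kappa$, $(y_\beta)_{\beta<\kappa}$, the system of enumerations and $(C_\alpha)_{\alpha\le|X|}$. The ordinals $\delta$ which arise include a club. Every member of $N$ of size less than $\kappa$ is a subset of $N$, and $Y\cap N=\{y_\alpha:\alpha<\delta\}$. So it suffices to show that $\rho(z)=\delta$ for $z\in\overline{Y\cap N}\setminus N$. Fix such a $z$.

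Call a short sequence $s$ \emph{visible} if either $s\in N$, or $s$ has height $\delta$ and is an initial segment of a sequence of length $\kappa$ belonging to $N$. In the first case its height is less than $\delta$. In both cases some $s^*\in N$ of length $\kappa$ satisfies $s^*(\beta)=s(\beta)$ for all $\beta\le\delta$.

\begin{claim}\label{cl:sup}
If $\gamma\in N$, $\gamma\le|X|$, $\cf\gamma=\kappa$ and $\alpha=\sup(N\cap\gamma)$, then $c_\alpha$ is visible.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:sup}]
The element of $D_\gamma$ of index $\delta$ is $\alpha$, so it suffices to show that $D_\alpha=D_\gamma\cap\alpha$. We use induction on $\gamma$. The case $\gamma=\kappa$ is clear. If $\gamma>\kappa$, then $\kappa<\alpha<\gamma$ and $\alpha$ is a limit point of $C_\gamma$. Thus $C_\alpha=C_\gamma\cap\alpha$, and its order type is $\alpha':=\sup(N\cap\gamma')$, where $\gamma':=\otp C_\gamma\in N$. By induction $D_{\alpha'}=D_{\gamma'}\cap\alpha'$. Take images under the enumeration of $C_\gamma$.
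\end{proof}

\begin{claim}\label{cl:vis}
If a sequence $\mathbf A$ in the construction for $z$ is visible, so is the next sequence $\mathbf A'$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:vis}]
Let $\alpha$ be as in \eqref{eq:alpha}. We first show that $c_\alpha$ is visible. This is clear if $\alpha\in N$. Otherwise let $\gamma\le|X|$ be the least ordinal of $N$ above $\alpha$. As $N\cap\gamma$ is not cofinal in $\gamma$, the ordinal $\gamma$ is a limit of cofinality at least $\kappa$.

Let $\mathbf A^*=(A^*_\beta)_{\beta<\kappa}\in N$ be a sequence of subsets of $X$ which agrees with $\mathbf A$ for $\beta\le\delta$. Let $\mathcal U$ be the set of balls $B(y,1/n)$, with $y\in Y$ and $n\ge1$, which meet $\bigcup_{\beta<\kappa}A^*_\beta[\gamma]$. For $U\in\mathcal U$, let $(a(U),b(U))\in\gamma\times\kappa$ be the lexicographically least pair such that $U$ meets $A^*_{b(U)}[a(U)]$. The maps $a,b$ belong to $N$.

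Each $U_n:=B(z,1/n)$ has a centre in $Y\cap N$, so belongs to $\mathcal U\cap N$ by \eqref{eq:alpha}. Hence $a(U_n)\in N\cap\gamma$ and $b(U_n)<\delta$. In particular $A^*_{b(U_n)}$ is a term of $\mathbf A$. Therefore \eqref{eq:alpha} holds with $\sup_na(U_n)$ in place of $\alpha$, and minimality gives
\[
\alpha\le\sup_na(U_n)\le\sup(N\cap\gamma)\le\alpha .
\]
Since $|\mathcal U|\le\kappa$, if $\cf\gamma>\kappa$ then $\sup_{U\in\mathcal U}a(U)$ would be an ordinal of $N$ in $[\alpha,\gamma)$, and there is none. So $\cf\gamma=\kappa$, and $c_\alpha$ is visible by Claim \ref{cl:sup}.

If both $\mathbf A$ and $c_\alpha$ belong to $N$, so does $\mathbf A'$. Otherwise $\mathbf A'$ has height $\delta$, and formula \eqref{eq:next}, applied to $\mathbf A^*$ and $c_\alpha^*$, defines in $N$ an extension of $\mathbf A'$ of length $\kappa$.
\end{proof}

By Claim \ref{cl:vis}, the final sequence $(A_\beta)_{\beta\le h}$ is visible. It does not belong to $N$, for then $z\in A_h\subseteq N$. So $\rho(z)=h=\delta$.
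\end{proof}

\subsection{The characterization}
The singular case below is an instance of the method of Shelah's singular compactness theorem \cite{Shelah}.

\begin{proposition}\label{prop:L}
$\X$ is $\sigma$-discrete.
\end{proposition}

\begin{proof}
We prove that every $Y\subseteq X$ is $\sigma$-discrete, by induction on $\lambda:=|Y|$. We may assume $\lambda$ uncountable. It suffices to write $Y$ as the union of a continuous increasing chain of sets $Y_i$, closed in $Y$ and of size less than $\lambda$. Indeed, $Y_0$ is then $\sigma$-discrete, and $Y_{i+1}=\bigcup_{n\ge1}E_{i,n}$ with all nonzero distances in $E_{i,n}$ at least $1/n$. The sets $\bigcup_i\{y\in E_{i,n}:d(y,Y_i)\ge1/k\}$, for $n,k\ge1$, are uniformly discrete and cover $Y\setminus Y_0$.

\smallskip\noindent{\bf Case 1.} $\lambda$ is regular. Enumerate $Y$ as $(y_\beta)_{\beta<\lambda}$, and let $S$ be the set of $\delta<\lambda$ such that $\{y_\alpha:\alpha<\delta\}$ is not closed in $Y$. Suppose that $S$ is stationary. By Solovay's theorem it splits into two stationary sets $S_0,S_1$. Take $\rho$ from Lemma \ref{lem:rank} with $\kappa=\lambda$, and colour $z\in X$ according to whether $\rho(z)\in S_0$. If $f$ embeds $\X$ into itself, the lemma, applied to $(f(y_\beta))_{\beta<\lambda}$, shows that $\rho(f(Y))$ contains the intersection of $S$ with a club. So $f(X)$ receives both colours, a contradiction. Hence $S$ is disjoint from a club, which gives the chain.

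\smallskip\noindent{\bf Case 2.} $\nu:=\cf\lambda<\lambda$. Let $(\lambda_i)_{i<\nu}$ be a continuous increasing sequence of cardinals with supremum $\lambda$ and $\lambda_0>\nu$. Define $Y_i^\xi$ for $\xi<\omega_1$ by
\[
Y_i^0:=Y[\lambda_i],\qquad Y_i^{\xi+1}:=Y\cap\overline{\textstyle\bigcup_{j<\nu}Y_j^\xi[\lambda_i]},
\]
with unions at limit $\xi$. By Lemma \ref{lem:thin}, $|Y_i^\xi|\le\lambda_i$, and these sets increase with $i$ and with $\xi$. The sets $Y_i:=\bigcup_{\xi<\omega_1}Y_i^\xi$ have size at most $\lambda_i$ and cover $Y$. They are closed in $Y$, because a countable subset of $Y_i$ lies in a single $Y_i^\xi$. Finally, let $i$ be a limit ordinal and $y\in Y_i^\xi$. Then $y\in Y_i^\xi[\lambda_j]$ for some $j<i$, so $y\in Y_j^{\xi+1}$. Thus the chain is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L}]
Suppose that $\M$ embeds into an indivisible ultrametric space $\X$. Then $\M/r$ embeds into $\X/r$. A colouring of $\X/r$ induces one of $\X$, and an embedding of $\X$ into itself induces one of $\X/r$. So $\X/r$ is indivisible, and is $\sigma$-discrete by Proposition \ref{prop:L}. With Theorem \ref{thm:nec}, this proves the first assertion and (i)$\Rightarrow$(ii). Proposition \ref{prop:sigma} gives (ii)$\Rightarrow$(iii), and Theorem \ref{thm:ext} gives (iii)$\Rightarrow$(i).
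\end{proof}

Separable $\sigma$-discrete spaces are countable. Hence:

\begin{corollary}\label{cor:sep}
If $\VL$, a separable ultrametric space embeds into an indivisible ultrametric space if and only if it is countable and well-founded.
\end{corollary}

\section{An uncountable separable indivisible space}

The Baire space $\omega^\omega$ carries the ultrametric $2^{-\Delta(x,y)}$, where $\Delta(x,y)$ is the first coordinate at which $x$ and $y$ differ. For $s\in\omega^{<\omega}$, let $[s]$ be the ball of points extending $s$.

\begin{theorem}\label{thm:forcing}
Every model of GCH has a ccc forcing extension in which the Baire space has an indivisible subspace of size $\aleph_1$.
\end{theorem}

Such a subspace $\X$ has $\Lim(\X)=\{0\}$ and is not $\sigma$-discrete. So the conclusions of Theorem \ref{thm:L} and Corollary \ref{cor:sep} are independent of ZFC. The introduction of \cite{DLPS1} mentions that uncountable separable metric spaces are divisible, by Bernstein's argument. That argument applies to spaces of size $2^{\aleph_0}$, and Theorem \ref{thm:forcing} shows that some such restriction is needed. Our forcing is modelled on those of Baumgartner \cite{Baum} and of Abraham and Shelah \cite{AS} for monotone maps between sets of reals.

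\subsection{The space}
Assume GCH. Choose an increasing chain $(N_\alpha)_{\alpha<\omega_1}$ of countable elementary submodels of $H(\omega_2)$ whose union contains all reals, and points $c_\alpha\in\omega^\omega\cap N_{\alpha+1}$ Cohen generic over $N_\alpha$. We can arrange that $X:=\{c_\alpha:\alpha<\omega_1\}$ meets every $[s]$ in an uncountable set.

\begin{lemma}\label{lem:flat}
Every uncountable family of pairwise disjoint injective $n$-tuples from $X$, $n\geq 1$, contains distinct tuples $a,b$ such that $\Delta(a_i,b_i)$ does not depend on $i$.
\end{lemma}

\begin{proof}
The closure of the family in $(\omega^\omega)^n$ is coded in some $N_\alpha$. Some tuple of the family has all its indices above $\alpha$, and is therefore Cohen generic over $N_\alpha$. So the closure is not nowhere dense, and contains a product $\prod_i[s_i]$ with all $s_i$ of the same length. Take $a$ in $\prod_i[s_i{}^\frown0]$ and $b$ in $\prod_i[s_i{}^\frown1]$.
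\end{proof}

A nonempty set $Z\subseteq[s]$ is \emph{full above $s$} if, whenever $t$ extends $s$ and $[t]$ meets $Z$, the set $Z\cap[t]$ is uncountable and $Z$ meets infinitely many of the $[t^\frown k]$. It is \emph{full} if it is full above $\emptyset$. The next lemma holds in every extension which preserves $\omega_1$.

\begin{lemma}\label{lem:full}
If $X=Y_0\cup Y_1$, then $Y_0$ or $Y_1$ contains a full set.
\end{lemma}

\begin{proof}
Call $s$ \emph{red} if $Y_0$ contains a set $Z_s$ which is full above $s$, and suppose that $\emptyset$ is not red. Let $T$ be the set of $s$ such that no initial segment of $s$, including $s$, is red. If infinitely many $s^\frown k$ are red, then so is $s$. Hence each $s\in T$ has infinitely many immediate successors in $T$.

Let $s\in T$. If every $t\in T$ extending $s$ had a red extension, the union of the $Z_u$ over the minimal red extensions $u$ of $s$ would be full above $s$, which is impossible. So some $t\in T$ extending $s$ has no red extension, and all its extensions lie in $T$. Since $Y_0\cap[t]$ is not full above $t$, there is an extension $u$ of $t$ with $Y_0\cap[u]$ countable. Then $Y_1\cap[u]$ is uncountable. Thus the set of points of $Y_1$ whose finite initial segments all lie in $T$ meets $[s]$ in an uncountable set for every $s\in T$. This set is full.
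\end{proof}

\subsection{The forcing}
We define a finite support iteration $(P_\xi)_{\xi\le\omega_2}$, proving inductively that each $P_\xi$ is ccc. At stage $\eta$ we are given a $P_\eta$-name $\dot Z_\eta$ for a full subset of $X$. By the ccc, there is $g_\eta:\omega_1\to\omega_1$ in the ground model such that the following is forced: for all $\alpha<\omega_1$, every nonempty set $\dot Z_\eta\cap[s]$ contains some $c_\beta$ with $\alpha\le\beta<g_\eta(\alpha)$.

A condition of $P_\xi$ is a finite set $p$ of triples $(\eta,c_\alpha,c_\beta)$, with $\eta<\xi$ and $\alpha\le\beta<g_\eta(\alpha)$, such that for each $\eta<\xi$:
\begin{enumerate}[{(a)}]
\item $p(\eta):=\{(x,y):(\eta,x,y)\in p\}$ is a distance-preserving map;
\item the triples of $p$ with first coordinate less than $\eta$ form a condition of $P_\eta$ which forces the range of $p(\eta)$ into $\dot Z_\eta$.
\end{enumerate}
Conditions are ordered by reverse inclusion. The \emph{support} of $p$ is the set of first coordinates of its triples.

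\begin{lemma}\label{lem:ccc}
$P_\xi$ is ccc.
\end{lemma}

\begin{proof}
Take uncountably many conditions. We may assume that they form a $\Delta$-system with root $p^*$, and that their supports form a $\Delta$-system with root $\Sigma$. For each condition $p$, list the triples of $p\setminus p^*$ with first coordinate in $\Sigma$. Because of the inequalities $\alpha\le\beta<g_\eta(\alpha)$, a point of $X$ occurs in only countably many lists. After thinning the family we may therefore assume that:
\begin{itemize}
\item different lists have no point of $X$ in common;
\item all lists have the same length, the same first coordinates, and the same pattern of equalities between their points;
\item for some $k$, distinct points of one list have distinct restrictions to $k$, and corresponding points of two lists have the same restriction to $k$.
\end{itemize}
By Lemma \ref{lem:flat} (or trivially, if the lists are empty), there are two conditions $p,p'$ and an integer $m$ such that $\Delta(x,x')=m$ for all corresponding points $x,x'$ of their lists.

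Let $(\eta,x,y)$ be in the list of $p$ and $(\eta,u',v')$ in that of $p'$. Let $(\eta,u,v)$ be the triple of $p$ corresponding to the latter. If $(u,v)=(x,y)$, then $\Delta(x,u')=m=\Delta(y,v')$. Otherwise $x\ne u$ and $y\ne v$, and
\[
\Delta(x,u')=\Delta(x,u)=\Delta(y,v)=\Delta(y,v').
\]
Any other two triples of $p\cup p'$ with the same first coordinate lie both in $p$ or both in $p'$. So $p\cup p'$ satisfies (a), and (b) follows by induction on $\eta$. Thus $p$ and $p'$ are compatible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:forcing}]
We check that stage $\eta$ adds an embedding of all of $X$ into $Z_\eta$. In the extension by $P_\eta$, let $f$ be a finite map allowed at this stage, and let $c_\alpha\notin\dom f$. If $f=\emptyset$, put $s:=\emptyset$. Otherwise take $x\in\dom f$ with $m:=\Delta(x,c_\alpha)$ maximal. By fullness, $f(x){\restriction}m$ has an immediate successor $s$ such that $[s]$ meets $Z_\eta$ and misses the range of $f$. In both cases choose $c_\beta\in Z_\eta\cap[s]$ with $\alpha\le\beta<g_\eta(\alpha)$. Then $f\cup\{(c_\alpha,c_\beta)\}$ preserves distances. By density, the generic map is defined on all of $X$.

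By GCH and Lemma \ref{lem:ccc}, there are $\aleph_2$ nice $P_{\omega_2}$-names for subsets of $X$, and each is a $P_\eta$-name for some $\eta<\omega_2$. Fullness is absolute between the intermediate and final models, since $\omega_1$ is preserved. The usual bookkeeping, with $X$ substituted for any set which is not full, therefore ensures that every full subset of $X$ in the final model is some $Z_\eta$. By Lemma \ref{lem:full}, $X$ is indivisible there.
\end{proof}

\end{document}
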